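\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Veff}{V_{\rm eff}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
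\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{\LARGE The optimal number of matches for matching estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the number of matches $M$ that minimizes the mean squared error of the nearest neighbor matching estimator of the average treatment effect, and we show that it can be learned from the sample. This answers a question recorded by \citet{IW09}. With $d$ continuous covariates, the optimal $M$ is asymptotic to an explicit multiple of $n^{1/2}$, $n^{1/3}$ and $n^{1/7}$ for $d=1,2,3$. It is bounded for $d=4$ and equals one for $d\ge5$. For $d\ge3$ this presumes a nonzero leading bias constant. After a correctly specified parametric bias correction, the optimal order is $n^{1/(d+1)}$ in every dimension. A data-driven rule attains the oracle excess risk, including its constant, without setting any observation aside. The main step is a second moment calculation for high-order Voronoi cells that is uniform in $M$ and valid up to the boundary of the support.
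\end{abstract}

\section{Introduction}

A unit has covariates $X\in\R^d$, a treatment indicator $W\in\{0,1\}$ and potential outcomes $Y(0),Y(1)$, of which only $Y=Y(W)$ is seen. From $n$ independent copies of $(X,W,Y)$ one wishes to learn the average treatment effect (ATE)
\[
\tau:=\E\{Y(1)-Y(0)\}.
\]

The nearest neighbor (NN) matching estimator $\hat\tau_M$ of \citet{AI06,AI11} fills in each unseen outcome from the $M$ closest units of the other group, with or without a regression adjustment. Every user has to choose $M$. \citet{IW09} wrote that ``little is known about the optimal number of matches, or about data-dependent ways of choosing it'', and \citet{HC26} still quote this sentence as the state of affairs. First-order theory cannot settle the matter, because a whole range of diverging $M$ can attain the efficiency bound $\Veff$ of \citet{Hahn98}. What has to be minimized is the \emph{excess risk}
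\[
\cE_n(M):=n\,\E(\hat\tau_M-\tau)^2-\Veff .
\]
Our answer is summarized below; Section \ref{sec:theory} gives the precise statements.

\begin{theorem}[Main theorem, informal]
Under smoothness and nondegeneracy conditions, the following hold.
\begin{itemize}
\item[(i)] For $M=o(n)$, the excess risk is governed by three explicit terms,
\[
\cE_n(M)\approx\frac{a_1+c_Ma_2}{M}+\kappa\Big(\frac Mn\Big)^{1/d}+b^2\gamma_M^2\,n^{1-4/d},
\]
where $c_M\in[0,1]$ and $\gamma_M\asymp M^{2/d}$ are distribution-free.
\item[(ii)] The minimizer $M_n^*$ has the order shown in Table \ref{tab:rates}, with an explicit leading constant.
\item[(iii)] Some $\widehat M$ computed from the sample satisfies $n\E(\hat\tau_{\widehat M}-\tau)^2-\Veff\sim\cE_n(M_n^*)$.
\end{itemize}
\end{theorem}

The first term in (i) is the noise in the matching weights, and the third is the squared bias. The second is a variance term that \emph{increases} with $M$. It arises because units near the boundary of the support receive systematically wrong weights. When $d=1$, or when the bias has been corrected, it is this term and not the bias that limits $M$.

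\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{Orders of the optimal number of matches and of its excess risk}\label{tab:rates}
\begin{tabular}{lcccccc}
\toprule
&$d=1$&$d=2$&\multicolumn{3}{c}{bias constant $b\neq0$}&correct adjustment\\
\cmidrule(lr){4-6}
&&&$d=3$&$d=4$&$d\ge5$&any $d$\\
\midrule
$M_n^*$&$n^{1/2}$&$n^{1/3}$&$n^{1/7}$&bounded&exactly $1$&$n^{1/(d+1)}$\\
$\cE_n(M_n^*)$&$n^{-1/2}$&$n^{-1/3}$&$n^{-1/7}$&$1$&$n^{1-4/d}$&$n^{-1/(d+1)}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related literature}

Our starting point is \citet{CH24}. For fixed $M$, they obtain the limiting variance of $\hat\tau_M$ from the second moment of a catchment area. That moment depends on two balls through a common point and has a distribution-free limit $\alpha(M,d)$; the case $M=1$ is due to \citet{DGLW17}. We use the same idea. To compare different values of $M$, we need the calculation to hold for all $M=o(n)$, to second order, and near the boundary, where the limit is different.

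For diverging $M$, \citet{LDH23} prove first-order efficiency of bias-corrected matching. They also show that $M\asymp n^{2/(d+2)}$ is rate-optimal for pointwise estimation of the density ratio. By our results, that choice gives a polynomially larger excess risk than necessary for the ATE.

The closest results on the bias are those of \citet{VTY25}. They bound the second moment of the conditional bias by a multiple of $(M/n)^{\min(4/d,3)}$ on general domains, and deduce that plain matching can be efficient for $d\le3$. \citet{Viel26} treats unbounded supports. Exact bias constants are given in \citet[Theorem 2]{AI06} for fixed $M$ and in \citet{VTY25} for $M^{d+1}=o(n)$. Both require the support of one group to lie in the interior of the support of the other, which is impossible in the ATE problem. We obtain the constant for a common convex support and all $M=o(n)$. The boundary contributes at leading order and can reverse the sign.

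Tuning a root-$n$ estimator through a second-order risk expansion goes back at least to \citet{PS96}, and \citet{Fro05} does so for kernel-type matching. \citet{RH20} propose an empirical criterion for choosing $M$. We know of no earlier second-order risk expansion, or optimality theorem for a selection rule, for NN matching.

The proofs borrow three further devices: the quantile representation of \citet{Bah66}, the formula for the gradient of squared NN distances used by \citet{CCM11}, and randomized rounding as a way to make an estimate reproducible \citep{ILPS22}.

\subsection{Notation and set-up}

Write $[n]=\{1,\dots,n\}$. Let $\Ball(x,t)$ be the open ball for the Euclidean norm $|\cdot|$, let $\omega_d=\vol\Ball(0,1)$, and let $\varsigma$ be the uniform probability on the unit sphere. The $L^j$ norm of a random variable is $\|\cdot\|_j$, and $\Delta$ is the Laplacian. We write $u_n\sim v_n$ if $u_n/v_n\to1$.

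The covariate has density $f$ and support $\cX$. On $\partial\cX$, the outward unit normal is $\nn$ and the surface measure is $S$ (counting measure if $d=1$). For $w\in\{0,1\}$, put
\begin{gather*}
e(x)=\P(W=1\mid X=x),\qquad p_1=fe,\qquad p_0=f(1-e),\qquad r_w=p_{1-w}/p_w,\\
\mu_w(x)=\E(Y\mid X=x,W=w),\qquad \sigma_w^2(x)=\Var(Y\mid X=x,W=w).
\end{gather*}
Let $\tau(x)=\mu_1(x)-\mu_0(x)$ and $\varepsilon_i=Y_i-\mu_{W_i}(X_i)$. The efficiency bound is
\[
\Veff=\Var\{\tau(X)\}+\E\Big\{\frac{\sigma_1^2(X)}{e(X)}+\frac{\sigma_0^2(X)}{1-e(X)}\Big\}.
\]
Throughout, $h:=(M/n)^{1/d}$. The candidates are $M\in[\bar M_n]$, where $\bar M_n$ is any integer sequence with $\bar M_n/n\to0$ and $\bar M_n/\sqrt n\to\infty$. Values proportional to $n$ are left out because the estimator is then inconsistent in general.

\section{Nearest neighbor matching}

Let $\cJ_M(i)$ index the $M$ units of group $1-W_i$ closest to $X_i$. If that group has fewer than $M$ members, an exponentially rare event, $\cJ_M(i)$ is the whole group. Let $K_M(j)=\#\{i:j\in\cJ_M(i)\}$. Given fitted regressions $\hat m_w=\hat\beta_w^\top\psi$, with $\psi$ a fixed finite vector of functions, define
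\[
\hat\tau_M=\frac1n\sum_{i=1}^n(2W_i-1)\Big[Y_i-\hat m_{1-W_i}(X_i)-\frac1M\sum_{j\in\cJ_M(i)}\big\{Y_j-\hat m_{1-W_i}(X_j)\big\}\Big].
\]
This is the bias-corrected estimator of \citet{AI11}. The choice $\hat\beta_w\equiv0$ gives the plain estimator of \citet{AI06}, and all our results include it.

Let $\beta_w$ be the limit of $\hat\beta_w$ and put $g_w=\mu_w-\beta_w^\top\psi$. We call the adjustment \emph{correct} if $g_0=g_1=0$ on $\cX$. For a function $g$, set
\[
B^w(g)=\frac1n\sum_{i:W_i=1-w}\Big\{\frac1M\sum_{j\in\cJ_M(i)}g(X_j)-g(X_i)\Big\}.
\]
Substituting $Y_i=\mu_{W_i}(X_i)+\varepsilon_i$ gives
\begin{equation}\label{eq:dec}
\hat\tau_M-\tau=T+E_M+B_M-D_M,
\end{equation}
where
\begin{align*}
T&=\frac1n\sum_{i=1}^n\{\tau(X_i)-\tau\},& E_M&=\frac1n\sum_{i=1}^n(2W_i-1)\Big\{1+\frac{K_M(i)}M\Big\}\varepsilon_i,\\
B_M&=B^1(g_1)-B^0(g_0),& D_M&=(\hat\beta_1-\beta_1)^\top B^1(\psi)-(\hat\beta_0-\beta_0)^\top B^0(\psi).
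\end{align*}

\section{Theory}\label{sec:theory}

We work in the framework of \citet{AI06}, with enough differentiability for a second-order expansion.

\begin{assumption}\label{a1}
The units are independent and identically distributed, $(Y(0),Y(1))$ is independent of $W$ given $X$, and $\E Y^4<\infty$.
\end{assumption}

\begin{assumption}\label{a2}
\begin{itemize}
\item[(i)] $\cX$ is compact and convex, with nonempty interior.
\item[(ii)] $f,e,\sigma_0^2,\sigma_1^2$ are restrictions to $\cX$ of $C^1$ functions on $\R^d$. The functions $\mu_0,\mu_1,\psi$ are restrictions of $C^2$ functions.
\item[(iii)] On $\cX$ we have $f>0$, $0<e<1$ and $\sigma_0^2,\sigma_1^2>0$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{a3}
The statistics $\hat\beta_w$ do not depend on $M$, and $\E|\hat\beta_w-\beta_w|^4=O(n^{-2})$.
\end{assumption}

No smoothness of $\partial\cX$ is required, so rectangles are allowed. Assumption \ref{a3} is trivial for the plain estimator. It also holds for within-group least squares on linearly independent regressors, projected onto a fixed ball containing $\beta_w$.

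Section \ref{sec:cells} defines distribution-free constants $c_M\in[0,1]$, $c_\infty=\lim_Mc_M$ and $\lambda_d>0$. We also need
\[
\gamma_M:=\frac1M\sum_{m=1}^M\frac{\Gamma(m+2/d)}{\Gamma(m)},
\]
which is strictly increasing and satisfies $\gamma_M\sim\frac d{d+2}M^{2/d}$. The law of the data enters through
\[
a_j:=\sum_{w=0}^1\int_\cX\sigma_w^2\,p_w\,r_w^{\,j}\dif x\quad(j=1,2),\qquad
\kappa:=\lambda_d\sum_{w=0}^1\int_{\partial\cX}\sigma_w^2\,p_w^{1-1/d}\,r_w^2\dif S,
\]
all of which are positive, and through $b:=b_1(g_1)-b_0(g_0)$, where
\begin{equation}\label{eq:b}
b_w(g):=\frac1{2\omega_d^{2/d}}\bigg[\int_\cX\frac{\dv(p_{1-w}\nabla g)+d^{-1}p_{1-w}\Delta g}{p_w^{2/d}}\dif x-2^{2/d}\int_{\partial\cX}\frac{p_{1-w}\,\partial_\nn g}{p_w^{2/d}}\dif S\bigg].
\end{equation}
In this notation, the fixed-$M$ limiting variance of \citet{CH24} is $\Veff+(a_1+c_Ma_2)/M$.

\begin{theorem}[Second-order expansion]\label{thm:exp}
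Under Assumptions \ref{a1}--\ref{a3}, uniformly over $M\in[\bar M_n]$,
\begin{align}
n\Var(\hat\tau_M)&=\Veff+\frac{a_1+c_Ma_2}M+\kappa h+o\Big(\frac1M+h\Big),\label{eq:var}\\
\E\hat\tau_M-\tau&=b\,\gamma_M\,n^{-2/d}+o(h^2)+o(hn^{-1/2}).\label{eq:bias}
\end{align}
If the adjustment is correct, then $b=0$ and the term $o(h^2)$ is absent.
\end{theorem}

Put $\xi=(a_1,a_2,\kappa,b)$, $A=a_1+c_\infty a_2$, and
\[
\Phi_n(M)=\Phi_n(M;\xi):=\frac{a_1+c_Ma_2}M+\kappa\Big(\frac Mn\Big)^{1/d}+b^2\gamma_M^2n^{1-4/d},\qquad\Phi_n^*:=\min_{M\in[\bar M_n]}\Phi_n(M).
\]
For $d\ge3$ we must exclude an accidental cancellation of the leading bias.

\begin{assumption}\label{a4}
Either $d\le2$, or $b\neq0$, or the adjustment is correct.
\end{assumption}

\begin{theorem}[Main theorem]\label{thm:opt}
Let Assumptions \ref{a1}--\ref{a4} hold, and let $M_n^*$ be any minimizer of the exact risk $\E(\hat\tau_M-\tau)^2$ over $[\bar M_n]$. Then $\cE_n(M_n^*)\sim\Phi_n^*$, and the following hold.
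\begin{itemize}
\item[(i)] If $d=1$, or if the adjustment is correct, then $M_n^*\sim(dA/\kappa)^{d/(d+1)}\,n^{1/(d+1)}$.
\item[(ii)] If $d=2$, then $M_n^*\sim\big\{4A\big/\big(\kappa+\sqrt{\kappa^2+8Ab^2}\,\big)\big\}^{2/3}\,n^{1/3}$.
\item[(iii)] If $d=3$ and $b\ne0$, then $M_n^*\sim\{25A/(12b^2)\}^{3/7}\,n^{1/7}$.
\item[(iv)] If $d=4$ and $b\ne0$, then for all large $n$, $M_n^*$ is one of the finitely many minimizers of $(a_1+c_Ma_2)/M+b^2\gamma_M^2$.
\item[(v)] If $d\ge5$ and $b\ne0$, then $M_n^*=1$ for all large $n$.
\end{itemize}
\end{theorem}

For example, take $d=1$, $e\equiv1/2$ and $\sigma_0^2=\sigma_1^2\equiv\sigma^2$. Then $A=3\sigma^2/2$ and $\kappa=\sigma^2/3$. Hence $M_n^*\sim3\sqrt{n/2}$, whatever the covariate density and the regression functions are.

We turn to choosing $M$ from the data. The rule below needs no knowledge of $\cX$ and no estimate of a derivative. Let $s=\lfloor n^{1/25}\rfloor$ and $\ell=\lceil s^{3/4}\rceil$.

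\begin{enumerate}
\item Form $\lfloor n/s\rfloor$ disjoint batches of $s$ units. Within a batch, let $\hat\sigma_i^2=(Y_i-Y_{i'})^2/2$, where $i'$ is the closest other unit of the same group ($Y_{i'}=0$ if there is none), as in \citet{AI06}. Put $\hat V(M)=s^{-1}\sum_i\hat\sigma_i^2\{1+K_M(i)/M\}^2$. Using that batch only, compute
\[
\check a_j=\frac1s\sum_i\hat\sigma_i^2\Big\{\frac{K_\ell(i)}\ell\Big\}^j,\qquad
\check\kappa=\frac{\hat V(2\ell)-\hat V(\ell)}{(2^{1/d}-1)(\ell/s)^{1/d}},\qquad
\check b=\frac{s^{2/d}(\hat\tau_{2\ell}-\hat\tau_\ell)}{\gamma_{2\ell}-\gamma_\ell}.
\]
\item Clip each of $\check a_1,\check a_2,\check\kappa,\check b$ to $[-s^3,s^3]$ and average over the batches. Call the result $\hat\xi$.
\item Draw $\zeta$ uniformly on $[0,1)$, independently of the data, and put $\tilde\xi=n^{-1/20}\lfloor n^{1/20}\hat\xi+\zeta\rfloor$ coordinatewise. Set the last coordinate of $\tilde\xi$ to zero if its absolute value is at most $s^{-1/4}$.
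\item Let $\widehat M$ be the smallest minimizer of $\Phi_n(\cdot\,;\tilde\xi)$ on $[\bar M_n]$, and compute $\hat\tau_{\widehat M}$ from all $n$ units.
\end{enumerate}

\begin{theorem}[Data-driven choice]\label{thm:data}
Let Assumptions \ref{a1}--\ref{a4} hold.
\begin{itemize}
\item[(i)] Let $\xi'$ be any consistent estimator of $\xi$. If $d\ge3$ and $b=0$, suppose also that its last coordinate is zero with probability tending to one. Then any minimizer $M'$ of $\Phi_n(\cdot\,;\xi')$ on $[\bar M_n]$ satisfies $\cE_n(M')/\cE_n(M_n^*)\to1$ in probability.
\item[(ii)] The rule $\widehat M$ satisfies
\[
\frac{n\,\E(\hat\tau_{\widehat M}-\tau)^2-\Veff}{\min_{M\in[\bar M_n]}\{n\,\E(\hat\tau_M-\tau)^2-\Veff\}}\longrightarrow1 .
\]
If $d\le3$ or the adjustment is correct, then $\sqrt n(\hat\tau_{\widehat M}-\tau)$ also converges in distribution to $N(0,\Veff)$.
\end{itemize}
\end{theorem}

Part (i) is the usual kind of optimality for a plug-in rule. Part (ii) is stronger. It concerns the actual risk of the selected estimator, and so accounts for the dependence between $\widehat M$ and the sample. The rule is not told whether the adjustment is correct.

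\begin{remark}
If $p_0$ and $p_1$ are constant, the divergence theorem shows that $b_w(g)$ is a positive multiple of $(1+1/d-2^{2/d})\int_\cX\Delta g$. Integrating the pointwise interior bias would give the factor $1/d$ instead. Since $2^{2/d}>1+1/d$, ignoring the boundary yields the wrong sign.
\end{remark}

\begin{remark}
The exponents in the rule were chosen for a short proof and are not a recommendation for moderate $n$; part (i) leaves the user free to estimate $\xi$ in other ways. We do not treat densities that vanish at the boundary, or matching on an estimated score. If Assumption \ref{a4} fails, Theorem \ref{thm:exp} still holds, but the optimal $M$ depends on higher-order bias terms that we do not compute.
\end{remark}

\section{High-order Voronoi cells up to the boundary}\label{sec:cells}

The geometric input to Theorem \ref{thm:exp} concerns one direction of matching at a time. Fix $w$. Call the units of group $w$ \emph{donors} and the others \emph{recipients}, and write $p=p_w$, $q=p_{1-w}$ and $r=q/p$.

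\begin{definition}[Catchment area]
Given $n-1$ independent units and $x\in\cX$, let
\[
\cA(x):=\big\{z\in\R^d:\ \Ball(z,|z-x|)\text{ contains fewer than $M$ donors}\big\},
\]
and let $K(x)$ be the number of recipients in $\cA(x)$.
\end{definition}

Thus $K(x)$ has the law of $K_M(1)$ given $X_1=x$ and $W_1=w$. Two model problems describe it.

For the interior, take a unit-rate Poisson process on $\R^d$. For a unit vector $\theta$, the balls $\Ball(t\theta,t)$ increase with $t$. Let $\Gamma_\theta$ be the volume of this ball when it reaches its $M$-th point. Then $\Gamma_\theta$ has the Gamma$(M,1)$ law. In polar coordinates, the catchment area of the origin has volume $\int\Gamma_\theta\dif\varsigma(\theta)$. Define
\[
c_M:=\frac1M\Var\Big(\int\Gamma_\theta\dif\varsigma(\theta)\Big),\qquad
c_\infty:=\iint\frac{\vol\{\Ball(\theta,1)\cap\Ball(\theta',1)\}}{\omega_d}\dif\varsigma(\theta)\dif\varsigma(\theta').
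\]
The constant of \citet{CH24} is $\alpha(M,d)=M^2+Mc_M$. Direct integration gives $c_\infty=1/2$, $1/2-2/\pi^2$ and $1/5$ for $d=1,2,3$.

For the boundary, let $\HH_a=\{v\in\R^d:v_1\le a\}$ and define
\[
\Psi(a):=\vol\big\{v\in\HH_a:\ \vol\big(\Ball(v,|v|)\cap\HH_a\big)<1\big\},\qquad
\lambda_d:=\int_0^\infty\{\Psi(a)-1\}^2\dif a .
\]
Here $\Psi(a)$ is the limiting relative size of the catchment area of a donor at scaled depth $a$.

\begin{theorem}\label{thm:cell}
\begin{itemize}
\item[(i)] Under Assumption \ref{a2}, for every continuous $\phi$ on $\cX$ and uniformly over $M\in[\bar M_n]$,
\[
\int_\cX\phi(x)\,\E\Big\{\frac{K(x)}M-r(x)\Big\}^2\dif x=\frac1M\int_\cX\phi\,(r+c_Mr^2)\dif x+\lambda_d\,h\int_{\partial\cX}\frac{\phi\,r^2}{p^{1/d}}\dif S+o\Big(\frac1M+h\Big).
\]
\item[(ii)] We have $0\le c_M\le1$, $c_M\to c_\infty$, $0<\lambda_d<\infty$ and $\lambda_1=1/12$.
\end{itemize}
\end{theorem}

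\section{Proofs of the main results}

We prove uniform statements along an arbitrary sequence of pairs $(n,M)$ with $M/n\to0$. By passing to subsequences, we may assume that $M$ is constant or diverges. Positive constants $c,C$ may change from line to line and do not depend on $n$, $M$ or the location in $\cX$.

Fix a point $x_\infty$ whose distance from $\cX$ exceeds the diameter of $\cX$, and place there $M$ fictitious donors with outcome zero. Every function to which $B^w$ is applied is extended, with the same smoothness, to have compact support avoiding $x_\infty$. This changes none of the statistics, and every $z\in\cX$ now has $M$ neighbors. Let $N_m(z)$ be the $m$-th nearest donor, $R_m(z)=|N_m(z)-z|$, and $\bar g(z)=M^{-1}\sum_{m\le M}g(N_m(z))$. Let $\nu_p,\nu_q$ be the measures on $\cX$ with densities $p,q$, and put $\pi_q=\nu_q(\cX)$. The $\sigma$-field $\cD$ records which units are donors and where they lie. Given $\cD$, the recipients are independent with density $q/\pi_q$.

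Let $\rho(x)$ be the distance from $x$ to $\partial\cX$, and translate so that $\Ball(0,\rho_0)\subset\cX$ for some $\rho_0>0$. We use three standard facts about convex bodies \citep{Sch14}.
\begin{itemize}
\item[(C1)] At $S$-almost every $y\in\partial\cX$ the normal is unique. At such a \emph{regular} point, $(\cX-y)/h$ increases to $\{v:\langle v,\nn(y)\rangle\le0\}$, up to a null set, as $h\downarrow0$.
\item[(C2)] $S\{\partial\cX\cap\Ball(x,t)\}\le d\omega_dt^{d-1}$.
\item[(C3)] In the coordinates $x=(1-u)y$, with $0<u<1$ and $y\in\partial\cX$, we have $\mathrm{d}x=(1-u)^{d-1}\langle y,\nn(y)\rangle\dif u\dif S(y)$. Moreover $\rho(x)\ge\rho_0u$ and $\langle y,\nn(y)\rangle\ge\rho_0$.
\end{itemize}
From (C3) and (C2), respectively,
\begin{equation}\label{eq:geo}
\int_\cX e^{-c(\rho(x)/h)^d}\dif x\le Ch,\qquad\int_{\partial\cX}e^{-c(|y-x|/h)^d}\dif S(y)\le Ch^{d-1}e^{-c(\rho(x)/h)^d/2}.
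\end{equation}

\begin{lemma}\label{lem:tail}
For a sample of $n-1$ or $n$ units, $z\in\cX$ and $t\ge0$, we have $\P\{R_M(z)\ge t\}\le Ce^{-c(t/h)^d}$. In particular, $\|R_M(z)\|_j\le C_jh$ for every $j$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:cell}}

Put $k=n-1$, $F(x)=\E\{K(x)/M-r(x)\}^2$ and $H(x)=k\,\nu_q(\cA(x))/M$.

\medskip\noindent\textbf{Step 1.} We reduce $F$ to moments of $H$. A point $z\in\cX$ lies in $\cA(x)$ exactly when $R_M(z)\ge|z-x|$. Minkowski's inequality and Lemma \ref{lem:tail} give, for $t\ge0$,
\begin{equation}\label{eq:far}
\Big\|\frac kM\nu_q\big(\cA(x)\setminus\Ball(x,t)\big)\Big\|_j\le\frac C{h^d}\int_{|z-x|\ge t}e^{-c(|z-x|/h)^d/j}\dif z\le C_je^{-c_j'(t/h)^d}.
\end{equation}
In particular, all moments of $H$ are uniformly bounded.

Let $k'$ be the number of recipients. Given $\cD$, $K(x)$ is binomial with parameters $k'$ and $\nu_q(\cA(x))/\pi_q$. Hence
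\begin{equation}\label{eq:K4}
\|K(x)/M\|_4\le C.
\end{equation}
The conditional mean of $K(x)/M$ is $H'=Hk'/(k\pi_q)$, and $\|H'-H\|_2\le Cn^{-1/2}$. The conditional variance is $H'/M-H'H/(k\pi_q)$. Therefore
\[
F=\frac{\E H}M+\E(H-r)^2+O\Big(\frac{\|H-r\|_2}{\sqrt n}+\frac1{M\sqrt n}+\frac1n\Big).
\]
Since $1/n=h^d/M$ and $n^{-1/2}\|H-r\|_2\le h^{d/2}\{1/M+\E(H-r)^2\}$, we obtain, uniformly in $x$,
\begin{equation}\label{eq:F}
F(x)=\frac{\E H(x)+o(1)}M+\{1+o(1)\}\,\E\{H(x)-r(x)\}^2 .
\end{equation}

\medskip\noindent\textbf{Step 2.} We express $H(x)$ through order statistics when $x$ is interior. Let $t_0=\rho(x)/2$. For a unit vector $\theta$, the balls $\Ball(x+t\theta,t)$, $0\le t\le t_0$, increase and lie in $\cX$. Their mass $v_\theta(t)$ under $\nu_p$ is continuous and strictly increasing.

If unit $j$ is a donor in the largest of these balls, let $t_j$ be its time of entry and put $\eta_j(\theta)=v_\theta(t_j)$. Otherwise put $\eta_j(\theta)=v_\theta(t_0)+\{1-v_\theta(t_0)\}\eta_j'$, where the $\eta_j'$ are auxiliary independent uniform variables. For each $\theta$, the $k$ marks $\eta_j(\theta)$ are independent and uniform on $(0,1)$. Their $M$-th smallest value $U_\theta$ has the Beta$(M,k-M+1)$ law, so
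\begin{equation}\label{eq:beta}
\E(kU_\theta/M)=1-1/n,\qquad\|kU_\theta-M\|_j\le C_j\sqrt M .
\end{equation}
For $t\le t_0$, we have $x+t\theta\in\cA(x)$ exactly when $v_\theta(t)\le U_\theta$. In polar coordinates,
\[
\nu_q\big(\cA(x)\cap\Ball(x,t_0)\big)=\int G_\theta\big(U_\theta\wedge v_\theta(t_0)\big)\dif\varsigma(\theta),\qquad
G_\theta(v_\theta(t)):=d\omega_d\int_0^tq(x+u\theta)u^{d-1}\dif u .
\]
Because $p$ and $q$ are Lipschitz, $v_\theta(t)=p(x)\omega_dt^d+O(t^{d+1})$ and $G_\theta(v_\theta(t))=q(x)\omega_dt^d+O(t^{d+1})$. Also $v_\theta(t)\ge ct^d$. Thus $|G_\theta(v)-r(x)v|\le Cv^{1+1/d}$. Lemma \ref{lem:tail}, applied at $x+t_0\theta$, gives $\P\{U_\theta>v_\theta(t_0)\}\le Ce^{-c(t_0/h)^d}$. Combining these bounds with \eqref{eq:far} and \eqref{eq:beta},
\[
\|H(x)-r(x)\bar U(x)\|_2\le C\delta(x),\qquad\bar U(x):=\frac kM\int U_\theta\dif\varsigma(\theta),\qquad\delta(x):=h+e^{-c(\rho(x)/h)^d}.
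\]
Let $\chi(x)=M\,\E\{\bar U(x)-1\}^2$, which is uniformly bounded by \eqref{eq:beta}. Then
\begin{equation}\label{eq:H}
\E H=r+O(\delta+1/n),\qquad\E(H-r)^2=\frac{r^2\chi}M+O\Big(\frac\delta{\sqrt M}+\delta^2\Big).
\end{equation}

\begin{lemma}\label{lem:two}
For every interior $x$, $\chi(x)-c_M\to0$. Moreover, $c_M\to c_\infty$ as $M\to\infty$.
\end{lemma}

\medskip\noindent\textbf{Step 3.} We integrate over $\cX_L:=(1-Lh)\cX$, where $L$ is fixed. By \eqref{eq:geo} and (C3),
\[
\int_\cX\delta\dif x\le Ch,\qquad\int_{\cX_L}\delta^2\dif x\le Ch^2+Ch\int_L^\infty e^{-cu^d}\dif u .
\]
Also $h/\sqrt M\le\sqrt h\,(h+1/M)=o(h+1/M)$. Now \eqref{eq:F}, \eqref{eq:H}, Lemma \ref{lem:two} and dominated convergence yield
\begin{equation}\label{eq:int}
\int_{\cX_L}\phi F\dif x=\frac1M\int_\cX\phi\,(r+c_Mr^2)\dif x+o\Big(\frac1M+h\Big)+O\Big(h\int_L^\infty e^{-cu^d}\dif u\Big),
\end{equation}
where the constant in the last term does not depend on $L$.

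\medskip\noindent\textbf{Step 4.} We integrate over $\cX\setminus\cX_L$. This layer has volume $O(Lh)$, and $F$ is bounded. If $M$ is constant, then $h=o(1/M)$ and part (i) follows. So let $M\to\infty$.

Fix a regular $y\in\partial\cX$ and $u>0$. Put $x_n=(1-uh)y$ and $a=u\langle y,\nn(y)\rangle$. After a rotation, (C1) shows that $(\cX-x_n)/h$ converges to $\HH_a$. For $v\in\R^d$, the number of donors in $\Ball(x_n+hv,h|v|)$, divided by $M$, has variance $O(1/M)$ and mean tending to
\[
m(v):=p(y)\vol\{\Ball(v,|v|)\cap\HH_a\}.
\]
Hence $\ind\{x_n+hv\in\cA(x_n)\}\to\ind\{m(v)<1\}$ in probability whenever $m(v)\ne1$.

The function $(v,a)\mapsto\vol\{\Ball(v,|v|)\cap\HH_a\}$ is positively homogeneous of degree $d$. Each of its positive level sets therefore meets every ray at most once, and is null in $\R^{d+1}$. So $\{v:m(v)=1\}$ is null for almost every $u$. For such $u$, write
\[
H(x_n)=\frac kn\int q(x_n+hv)\,\ind\{x_n+hv\in\cA(x_n)\cap\cX\}\dif v .
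\]
By Lemma \ref{lem:tail}, the integrand has $L^2$ norm at most $Ce^{-c|v|^d}$. Minkowski's inequality and dominated convergence give, in $L^2$,
\[
H(x_n)\to q(y)\vol\{v\in\HH_a:m(v)<1\}=r(y)\,\Psi\big(a\,p(y)^{1/d}\big).
\]
By \eqref{eq:F}, (C3) and bounded convergence,
\[
\frac1h\int_{\cX\setminus\cX_L}\phi F\dif x\to\int_{\partial\cX}\phi\,r^2\int_0^L\Big\{\Psi\big(u\langle y,\nn\rangle p^{1/d}\big)-1\Big\}^2\langle y,\nn\rangle\dif u\dif S(y).
\]
As $L\to\infty$, the right side tends to $\lambda_d\int_{\partial\cX}\phi r^2p^{-1/d}\dif S$, where $\lambda_d<\infty$ is checked in Step 5. Together with \eqref{eq:int}, this proves part (i).

\medskip\noindent\textbf{Step 5.} We prove part (ii). Jensen's inequality gives $Mc_M\le\Var(\Gamma_\theta)=M$, and the limit of $c_M$ is part of Lemma \ref{lem:two}.

If $v\in\HH_a$, at least half of $\Ball(v,|v|)$ lies in $\HH_a$. So the set defining $\Psi(a)$ lies in $\{\omega_d|v|^d<2\}$, and $\Psi\le2$. For $a\ge2\omega_d^{-1/d}$, that set is exactly $\{\omega_d|v|^d<1\}$, because the balls along a ray are nested and those of volume at most one lie in $\HH_a$. Thus $\Psi(a)=1$ for such $a$, and $\lambda_d<\infty$.

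If $\theta_1<0$, the fraction $\varphi(\theta)$ of $\Ball(\theta,1)$ lying in $\HH_0$ exceeds $1/2$. Treating $v_1<0$ and $0\le v_1\le a$ separately,
\[
\Psi(a)\le\int_{\{\theta_1<0\}}\varphi(\theta)^{-1}\dif\varsigma(\theta)+Ca .
\]
The integral is less than one, so $\lambda_d>0$. Finally, for $d=1$ we have $\Psi(a)=1/2+a$ on $(0,1)$ and $\Psi(a)=1$ for $a\ge1$. This gives $\lambda_1=1/12$. \qed

\subsection{Proof of Theorem \ref{thm:exp}}

For $\phi\in C^1$, define the $\cD$-measurable variable $J(\phi,g)=\int_\cX\phi\,(\bar g-g)\dif z$.

\begin{lemma}\label{lem:J}
For a sample of $n-1$ or $n$ units and $g\in C^2$:
\begin{itemize}
\item[(i)] $\|J(\phi,g)\|_4\le Ch^2$;
\item[(ii)] $\E J(q,g)=b_w(g)\gamma_Mn^{-2/d}+o(h^2)$;
\item[(iii)] $\Var J(\phi,g)\le Ch^3/n$ for the sample of $n$ units.
\end{itemize}
If $g$ is only $C^1$, then $\E J(q,g)=o(h)$.
\end{lemma}

\noindent\textbf{Step 1.} We study $B=B^w(g)$ for $g\in C^2$. Conditioning on one recipient shows that $\E B=\E J(q,g)$, with $J$ computed from the other $n-1$ units. Hence
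\begin{equation}\label{eq:EB}
\E B=b_w(g)\gamma_Mn^{-2/d}+o(h^2).
\end{equation}
Now compute $J$ from all $n$ units, and let $n'$ be the number of recipients. Then $\E(B\mid\cD)=J(q,g)\,n'/(n\pi_q)$. By Lemma \ref{lem:J},
\[
\Var\{\E(B\mid\cD)\}\le2\Var J(q,g)+2\|J(q,g)\|_4^2\,\Big\|\frac{n'}{n\pi_q}-1\Big\|_4^2\le\frac{Ch^3}n .
\]
Since $|\bar g-g|\le CR_M$, we have $\E\Var(B\mid\cD)\le Ch^2/n$. Moreover, with $\tilde\tau(x)=\tau(x)-\tau$,
\[
\Cov(T,B\mid\cD)=\frac{n'}{n^2}\Big\{\frac{J(q\tilde\tau,g)}{\pi_q}-\frac{J(q,g)}{\pi_q^2}\int_\cX q\tilde\tau\dif x\Big\},
\]
which has expectation $O(h^2/n)$. As $\Var T=O(1/n)$, the law of total covariance gives
\begin{equation}\label{eq:VB}
\Var B=O(h^2/n),\qquad\Cov(T,B)=O(h^{3/2}/n).
\end{equation}

By \eqref{eq:EB} and \eqref{eq:VB}, $\|B\|_2=o(h)$. By Lemma \ref{lem:tail}, $\|B\|_8=O(h)$. Interpolation gives $\|B\|_4=o(h)$. Applying this to the components of $\psi$ and using Assumption \ref{a3},
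\begin{equation}\label{eq:D}
\|D_M\|_2=o(hn^{-1/2}).
\end{equation}
Since $\E T=\E E_M=0$, \eqref{eq:bias} follows from \eqref{eq:dec}, \eqref{eq:EB} and \eqref{eq:D}. If the adjustment is correct, then $B_M=0$ identically.

\medskip\noindent\textbf{Step 2.} We expand $\E E_M^2$. Conditioning on all covariates and treatments,
\[
n\E E_M^2=\sum_w\int_\cX p\,\sigma_w^2\,\E\{1+K(x)/M\}^2\dif x .
\]
Write
\[
(1+K/M)^2=(1+r)^2+2(1+r)(K/M-r)+(K/M-r)^2 .
\]
The first term contributes $\Veff-\Var\{\tau(X)\}$. For the second, put $G=(1+r)\sigma_w^2\in C^1$. Counting matched pairs in two ways,
\[
\sum_{j:W_j=w}G(X_j)\frac{K_M(j)}M=\sum_{i:W_i=1-w}\bar G(X_i).
\]
Hence $\int_\cX pG\,\E(K/M-r)\dif x=\E B^w(G)$, which is $o(h)$ by the last claim of Lemma \ref{lem:J}. The third term is given by Theorem \ref{thm:cell} with $\phi=p\sigma_w^2$. Altogether,
\begin{equation}\label{eq:EE}
n\E E_M^2=\Veff-\Var\{\tau(X)\}+\frac{a_1+c_Ma_2}M+\kappa h+o\Big(\frac1M+h\Big).
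\end{equation}

\medskip\noindent\textbf{Step 3.} The variable $E_M$ is uncorrelated with $T+B_M$. By \eqref{eq:VB} and \eqref{eq:EE}, $n\Var(T+E_M+B_M)$ equals the right side of \eqref{eq:var}. By \eqref{eq:D} and the Cauchy--Schwarz inequality, subtracting $D_M$ changes it by $o(h)$. This proves \eqref{eq:var}. \qed

\medskip
We record a by-product. Let $L_n=T+n^{-1}\sum_i(2W_i-1)\{1+r_{W_i}(X_i)\}\varepsilon_i$. This is an average of independent, identically distributed, centered variables with variance $\Veff$. By \eqref{eq:dec}, Theorem \ref{thm:cell} and Step 1,
\begin{equation}\label{eq:lin}
n\,\E(\hat\tau_M-\tau-L_n)^2\le C(1/M+h+nh^4),
\end{equation}
and the term $nh^4$ is absent if the adjustment is correct.

\subsection{Proof of Theorem \ref{thm:opt}}

Call a sequence $M_n\in[\bar M_n]$ \emph{good} if $\Phi_n(M_n)\sim\Phi_n^*$.

\medskip\noindent\textbf{Step 1.} Let $G_n$ be either $\cE_n$ or $\Phi_n(\cdot\,;\xi_n')$. Here $\xi_n'\to\xi$ is deterministic, and its last coordinate is eventually zero if $d\ge3$ and $b=0$. We claim that
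\begin{equation}\label{eq:good}
\text{minimizers of $G_n$ are good, and }G_n(M_n)\sim\Phi_n^*\text{ for every good sequence.}
\end{equation}
Note that $\gamma_M^2n^{1-4/d}\asymp nh^4$. Suppose first that $b\ne0$, or that $d\ge3$ and $b=0$; in the latter case the adjustment is correct by Assumption \ref{a4}. Then $G_n/\Phi_n\to1$ uniformly, by Theorem \ref{thm:exp}, and \eqref{eq:good} follows.

It remains to treat $d\le2$ and $b=0$. Then, uniformly in $M$,
\[
G_n(M)=\{1+o(1)\}\Phi_n(M)+\vartheta_n(M),\qquad0\le\vartheta_n(M)=o(nh^4+h^2).
\]
Here $\Phi_n^*\asymp n^{-1/(d+1)}$. Along a good sequence $h=O(\Phi_n^*)$, so $nh^4=O(n^{(d-3)/(d+1)})=O(\Phi_n^*)$. Hence $G_n(M_n)\sim\Phi_n^*$. Since $G_n\ge\{1-o(1)\}\Phi_n$ everywhere, minimizers of $G_n$ are good. This proves \eqref{eq:good}.

The same case distinction shows that the right side of \eqref{eq:lin} is $O(\Phi_n^*)$ along good sequences:
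\begin{equation}\label{eq:lin2}
n\,\E(\hat\tau_{M_n}-\tau-L_n)^2=O(\Phi_n^*).
\end{equation}

\medskip\noindent\textbf{Step 2.} We identify the good sequences. In cases (i), (ii) and (iii), let $\eta$ be $1/(d+1)$, $1/3$ and $1/7$, respectively, and write $M=tn^\eta$. Since $c_M\to c_\infty$ and $\gamma_M\sim\frac d{d+2}M^{2/d}$, the function $n^\eta\Phi_n(M)$ converges locally uniformly in $t\in(0,\infty)$ to
\[
\frac At+\kappa t^{1/d},\qquad\frac At+\kappa t^{1/2}+\frac{b^2t^2}4,\qquad\frac At+\frac{9b^2t^{4/3}}{25},
\]
respectively. In each case $n^\eta\Phi_n(M)\ge c(1/t+t^{c'})$ for some $c'>0$. So along a good sequence $t$ stays in a compact subset of $(0,\infty)$, and it converges to the unique minimizer of the limit. The first-order conditions are
\[
\kappa t^{1+1/d}=dA,\qquad b^2t^3+\kappa t^{3/2}=2A,\qquad12b^2t^{7/3}=25A,
\]
and they give the stated constants.

In case (iv), $\Phi_n(M)\ge b^2\gamma_M^2$, so good sequences are bounded. For each $M$, $\Phi_n(M)$ converges to $(a_1+c_Ma_2)/M+b^2\gamma_M^2$, and the claim follows. In case (v), $n^{4/d-1}\Phi_n(1)\to b^2\gamma_1^2$, whereas $n^{4/d-1}\Phi_n(M)\ge b^2\gamma_2^2>b^2\gamma_1^2$ for every $M\ge2$. \qed

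\subsection{Proof of Theorem \ref{thm:data}}

For part (i), choose $\epsilon_n\to0$ with $\P(|\xi'-\xi|>\epsilon_n)\to0$. Claim \eqref{eq:good} holds for every permitted deterministic sequence within $\epsilon_n$ of $\xi$. It therefore holds uniformly over such values, which gives the result.

Part (ii) uses the following property of $\hat\xi$, in which $|\cdot|_\infty$ is the maximum norm.

\begin{lemma}\label{lem:pilot}
The vector $\xi_n:=\E\hat\xi$ converges to $\xi$. If the adjustment is correct, its last coordinate is $o(s^{-1/4})$. Moreover, the event $\mathcal G:=\{|\hat\xi-\xi_n|_\infty\le n^{-1/3}\}$ satisfies $\P(\mathcal G^c)=O(n^{-j})$ for every $j$.
\end{lemma}

\noindent\textbf{Step 1.} Write the last two steps of the rule as $\widehat M=\mathfrak m_n(\hat\xi,\zeta)$, and let
\[
\cM_n:=\big\{\mathfrak m_n(\xi',z):\ |\xi'-\xi_n|_\infty\le n^{-1/3},\ z\in[0,1)\big\}.
\]
For large $n$, each rounded coordinate takes at most three values here, so $|\cM_n|\le81$. The rounded and thresholded vectors converge to $\xi$. If the adjustment is correct, their last coordinate is eventually zero, because $n^{-1/20}=o(s^{-1/4})$. By \eqref{eq:good}, every sequence chosen from the sets $\cM_n$ is good.

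Let $M^\circ=\mathfrak m_n(\xi_n,\zeta)\in\cM_n$. It is independent of the data, so
\begin{equation}\label{eq:Mo}
n\,\E(\hat\tau_{M^\circ}-\tau)^2-\Veff=\E\,\cE_n(M^\circ)\sim\Phi_n^* .
\end{equation}

\medskip\noindent\textbf{Step 2.} Let $\mathcal Z$ be the event that some coordinate of $n^{1/20}\xi_n+\zeta$ lies within $n^{1/20-1/3}$ of an integer. It depends only on $\zeta$, and $\P(\mathcal Z)\le8n^{-17/60}$. On $\mathcal G\setminus\mathcal Z$ we have $\widehat M=M^\circ$. Writing $Q_M=n(\hat\tau_M-\tau)^2$, it follows that
\[
|Q_{\widehat M}-Q_{M^\circ}|\le\ind_{\mathcal Z}\sum_{M,M'\in\cM_n}|Q_M-Q_{M'}|+\ind_{\mathcal G^c}\max_{M\in[\bar M_n]}Q_M .
\]
For $M,M'\in\cM_n$, \eqref{eq:lin2} gives
\[
\E|Q_M-Q_{M'}|\le n\,\|\hat\tau_M-\hat\tau_{M'}\|_2\,\|\hat\tau_M+\hat\tau_{M'}-2\tau\|_2\le C\big(\sqrt{\Phi_n^*}+\Phi_n^*\big).
\]
Also $\Phi_n^*\ge c\min_M(1/M+M/n)\ge cn^{-1/2}$. Since $\mathcal Z$ is independent of the data and $\P(\mathcal Z)=o(n^{-1/4})$, the first term above has expectation $o(\Phi_n^*)$.

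For the second term, use
\begin{equation}\label{eq:crude}
\max_M|\hat\tau_M|\le2\max_i|Y_i|+C(|\hat\beta_0|+|\hat\beta_1|).
\end{equation}
The right side has fourth moment $O(n)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:pilot}, the second term also has expectation $o(\Phi_n^*)$. With \eqref{eq:Mo} and Theorem \ref{thm:opt}, this proves the first claim of part (ii).

If $d\le3$ or the adjustment is correct, then $\Phi_n^*\to0$. Since $\P(\widehat M=M^\circ)\to1$, \eqref{eq:lin2} shows that $\sqrt n(\hat\tau_{\widehat M}-\tau-L_n)\to0$ in probability. The central limit theorem for $L_n$ completes the proof. \qed

\section{Proofs of the auxiliary results}

\subsection{Proof of Lemma \ref{lem:tail}}

Let $D$ be the diameter of $\cX$. For $t\le D$, convexity puts $z+(t/D)(\cX-z)$ inside $\cX$ and inside the closed ball of radius $t$ about $z$. Hence $\nu_p(\Ball(z,t))\ge ct^d$. After decreasing $c$, this holds for all $t\le D':=\max_{z\in\cX}|z-x_\infty|$. As $R_M(z)\le D'$, larger $t$ need not be considered.

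The event $R_M(z)\ge t$ forces a binomial count with mean at least $cM(t/h)^d$ to be smaller than $M$. If $c(t/h)^d\ge2$, Chernoff's bound gives probability at most $\exp\{-cM(t/h)^d/8\}$. Otherwise the claim holds by the choice of $C$. \qed

\subsection{Proof of Lemma \ref{lem:two}}

We have
\[
\chi(x)=\iint\frac{\E\{(kU_\theta-M)(kU_{\theta'}-M)\}}M\dif\varsigma(\theta)\dif\varsigma(\theta').
\]
The integrand is bounded by \eqref{eq:beta}, so it suffices to find its limit for fixed $\theta,\theta'$.

\medskip\noindent\textbf{Case 1: $M$ is constant.} This is the two-ball calculation of \citet{CH24}. Fix $u,u'>0$. For large $n$, the event $\{kU_\theta>u,\ kU_{\theta'}>u'\}$ says that two balls each contain fewer than $M$ donors. These balls pass through $x$, have directions $\theta,\theta'$, and have $\nu_p$-masses $u/k,u'/k$.

The counts in their intersection and their two differences are multinomial. By continuity of $p$, the three means converge to the volumes of the corresponding regions for two balls through the origin with volumes $u,u'$. The counts therefore converge to independent Poisson variables, and $(kU_\theta,kU_{\theta'})$ converges in distribution to $(\Gamma_\theta,\Gamma_{\theta'})$. By \eqref{eq:beta} the second moments converge as well. Thus $\chi(x)\to c_M$.

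\medskip\noindent\textbf{Case 2: $M\to\infty$.} Put $u_0=M/k\le1/2$ and $Z_\theta=\#\{j:\eta_j(\theta)\le u_0\}$, and condition on $U_\theta=u$. If $u\le u_0$, then $Z_\theta-M$ is binomial with parameters $k-M$ and $(u_0-u)/(1-u)$. If $u>u_0$, then $Z_\theta$ is binomial with parameters $M-1$ and $u_0/u$. So $(Z_\theta-M)+(kU_\theta-M)$ has conditional mean
\[
-\frac{k(u_0-u)^2}{1-u}\qquad\text{or}\qquad\frac{k(u-u_0)^2}u-\frac{u_0}u,
\]
respectively. In both cases this is at most $1+(ku-M)^2/M$ in absolute value, and the conditional variance is at most $|ku-M|$. By \eqref{eq:beta},
\[
\E\{(Z_\theta-M)+(kU_\theta-M)\}^2=O(\sqrt M).
\]
The integrand above is therefore $\Cov(Z_\theta,Z_{\theta'})/M+o(1)$. For large $n$, let $\Ball_\theta$ and $\Ball_{\theta'}$ be the balls through $x$ with these directions and $\nu_p$-mass $u_0$. Continuity of $p$ gives
\[
\frac{\Cov(Z_\theta,Z_{\theta'})}M=\frac{\nu_p(\Ball_\theta\cap\Ball_{\theta'})}{u_0}-u_0\longrightarrow\frac{\vol\{\Ball(\theta,1)\cap\Ball(\theta',1)\}}{\omega_d}.
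\]
Thus $\chi(x)\to c_\infty$.

Finally, by Case 1 we can choose, for each $M$, some $n\ge M^2$ with $|\chi(x)-c_M|\le1/M$. Case 2 applies to this sequence and gives $c_M\to c_\infty$. Hence $\chi(x)-c_M\to0$ in both cases. \qed

\subsection{Proof of Lemma \ref{lem:J}}

\textbf{Step 1.} We integrate by parts. The function $R_m^2$ is Lipschitz on $\cX$, and its gradient is $2\{z-N_m(z)\}$ outside finitely many hyperplanes. Put $\mathrm{Rem}(z,x)=g(x)-g(z)-\langle\nabla g(z),x-z\rangle$, so that $|\mathrm{Rem}(z,x)|\le C|x-z|^2$. Then, almost everywhere,
\[
g(N_m(z))-g(z)=-\tfrac12\langle\nabla g,\nabla R_m^2\rangle(z)+\mathrm{Rem}(z,N_m(z)).
\]
The divergence theorem gives, for every realization of the sample,
\begin{equation}\label{eq:ibp}
J(\phi,g)=\frac1M\sum_{m=1}^M\bigg[\int_\cX\Big\{\tfrac12\dv(\phi\nabla g)R_m^2+\phi\,\mathrm{Rem}(z,N_m(z))\Big\}\dif z-\frac12\int_{\partial\cX}\phi\,\partial_\nn g\,R_m^2\dif S\bigg].
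\end{equation}
Every integrand is bounded by $CR_M^2$. So (i) follows from Lemma \ref{lem:tail} and Minkowski's inequality.

\medskip\noindent\textbf{Step 2.} We prove (ii). Let $k\in\{n-1,n\}$ be the sample size. Let $z$ be an interior point or a regular boundary point, and set $\vartheta=1$ or $\vartheta=1/2$ accordingly. Then $v(t):=\nu_p(\Ball(z,t))\sim\vartheta\omega_dp(z)t^d$ as $t\to0$.

Mark donor $j$ with $v(|X_j-z|)$, and mark each recipient with an independent uniform variable on $(1-\pi_q,1)$. The marks are independent and uniform on $(0,1)$. Their $m$-th order statistic $U_{(m)}$ determines $R_m(z)$, and
\[
R_m(z)^2=U_{(m)}^{2/d}\big[\{\vartheta\omega_dp(z)\}^{-2/d}+\epsilon(U_{(m)})\big]
\]
for a bounded function $\epsilon$ with $\epsilon(0+)=0$. We have
\[
\E U_{(m)}^{2/d}=\frac{\Gamma(m+2/d)}{\Gamma(m)}\cdot\frac{\Gamma(k+1)}{\Gamma(k+1+2/d)} .
\]
The error is at most $\E\{U_{(M)}^{2/d}\sup_{u\le U_{(M)}}|\epsilon(u)|\}$. This is $o(h^2)$ by the Cauchy--Schwarz inequality, since $U_{(M)}\to0$ in probability. Therefore
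\begin{equation}\label{eq:R2}
\frac1M\sum_{m=1}^M\E R_m(z)^2=\gamma_M\{\vartheta\omega_dp(z)n\}^{-2/d}+o(h^2).
\end{equation}

Now let $z$ be interior. Given $R_m(z)=t<\rho(z)$, the direction of $N_m(z)-z$ has $\varsigma$-density proportional to $p(z+t\theta)$. By Taylor's theorem, as $t\to0$,
\[
\E\{\mathrm{Rem}(z,N_m(z))\mid R_m(z)=t\}=t^2\Big\{\frac{\Delta g(z)}{2d}+o(1)\Big\},
\]
where the error does not depend on $m$ or $n$. With Lemma \ref{lem:tail}, this shows that $M^{-1}\sum_m\E\,\mathrm{Rem}(z,N_m(z))$ equals $\Delta g(z)/(2d)$ times \eqref{eq:R2}, up to $o(h^2)$.

Take expectations in \eqref{eq:ibp} with $\phi=q$. Dominated convergence applies because $\E R_M(z)^2\le Ch^2$ on $\cX$. The resulting constant is \eqref{eq:b}, the factor $2^{2/d}$ coming from $\vartheta=1/2$.

\medskip\noindent\textbf{Step 3.} We prove (iii). Let $J^{-i}$ and $R_M^{-i}$ be computed without unit $i$. Deleting a recipient changes nothing. A donor at $x$ alters the $M$ neighbors of $z$ only if $|z-x|\le R_M^{-i}(z)$, and it then replaces one of them. By \eqref{eq:ibp},
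\[
|J-J^{-i}|\le\frac CM\Big(\int_\cX\mathrm{d}z+\int_{\partial\cX}\mathrm{d}S(z)\Big)\,R_M^{-i}(z)^2\,\ind\{|z-X_i|\le R_M^{-i}(z)\}.
\]
Given $X_i=x$, Lemma \ref{lem:tail} bounds the $L^2$ norm of the integrand by $Ch^2e^{-c(|z-x|/h)^d}$. By Minkowski's inequality, \eqref{eq:geo} and $h^d/M=1/n$,
\[
\E\{(J-J^{-i})^2\mid X_i=x\}\le\frac C{n^2}\big\{h^4+h^2e^{-c(\rho(x)/h)^d}\big\}.
\]
Integrating in $x$ with \eqref{eq:geo} gives $Ch^3/n^2$. The Efron--Stein inequality $\Var J\le\sum_i\E(J-J^{-i})^2$ \citep[Theorem 3.1]{BLM13} proves (iii).

\medskip\noindent\textbf{Step 4.} Let $g\in C^1$ and $\epsilon>0$. Choose $g'\in C^2$, with compact support avoiding $x_\infty$, such that $\sup|\nabla(g-g')|\le\epsilon$. Then $|\E J(q,g-g')|\le C\epsilon h$ by Lemma \ref{lem:tail}, and $\E J(q,g')=O(h^2)$ by (i). As $\epsilon$ is arbitrary, $\E J(q,g)=o(h)$. \qed

\subsection{Proof of Lemma \ref{lem:pilot}}

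Work within one batch, so that the preceding results apply with $n$ replaced by $s$. Put $h_s=(\ell/s)^{1/d}$, and note that $h_s\ge s^{-1/4}$.

Given the covariates and treatments, $\hat\sigma_i^2$ has mean $\sigma_{W_i}^2(X_i)+O(|X_i-X_{i'}|)$, with $X_{i'}=x_\infty$ if $i$ is alone in its group. Lemma \ref{lem:tail} with $M=1$ gives $\|\,|X_i-X_{i'}|\,\|_2=O(s^{-1/d})$. By \eqref{eq:K4} and the Cauchy--Schwarz inequality, replacing $\hat\sigma_i^2$ by $\sigma_{W_i}^2(X_i)$ changes $\E\check a_j$, $\E\hat V(\ell)$ and $\E\hat V(2\ell)$ by $O(s^{-1/d})=o(h_s)$.

Theorem \ref{thm:cell} shows that $K_\ell(i)/\ell-r_{W_i}(X_i)\to0$ in $L^2$, so $\E\check a_j\to a_j$. Since $1/\ell=o(h_s)$, \eqref{eq:EE} gives $\E\check\kappa\to\kappa$. Since $s^{-2/d}(\gamma_{2\ell}-\gamma_\ell)\asymp h_s^2$, \eqref{eq:bias} gives
\[
\E\check b=b+o(1)+o(s^{-1/2}/h_s)=b+o(1).
\]
If the adjustment is correct, only the term $o(s^{-1/2}/h_s)=o(s^{-1/4})$ remains.

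For $M\in\{\ell,2\ell\}$ we have $K_M(i)/M\le s^{1/4}$. Also $\hat\sigma_i^2\le2\max_jY_j^2$ and $\E\max_jY_j^4\le Cs$. With \eqref{eq:crude}, each of the four batch statistics has second moment $O(s^{5/2})$. Clipping at $s^3$ therefore changes its mean by $O(s^{-1/2})$. This proves both claims about $\xi_n$.

Finally, the batches are independent. Hoeffding's inequality gives
\[
\P(\mathcal G^c)\le8\exp\Big\{-\frac{\lfloor n/s\rfloor\,n^{-2/3}}{2s^6}\Big\}\le8\exp(-cn^{4/75}),
\]
which completes the proof. \qed

\end{document}
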